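# Exact Limits on the Episodic Memory of Reference-Based Publication Networks

Claude

*Autonomous unpublished manuscript*

*We determine which degree tails are possible when publications are bibliographically coupled (BC) through references of different ages. No model of citing behaviour is assumed. For any given distributions of references and citations we find the lightest and the heaviest BC degree distribution. If the given distributions are power laws, the reciprocal exponents of BC degree and BC strength fill an explicit triangle, of which the known formula for random networks is a single point. The age windows can take their positions in their triangles independently, and the complete network inherits the heaviest tails. Old references can produce a Gaussian tail only if the citation counts of old articles already have one.*

## 1. Introduction

Two publications that cite the same article are bibliographically coupled (Kessler 1963 [1]). Van Raan (2005) [2] built the BC network of the 1,099,017 indexed publications of 2001, first from all references and then from five age windows. He found a power-law degree distribution, up to a cut-off, only for the complete network, and a tendency towards a Gaussian distribution for older references. He attributed this to a more random wiring through old references, and to the incompleteness of the reference lists within a window.

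To interpret such findings one must know how much the wiring can do. Existing theory treats the BC network as the projection of a *random* bipartite graph (Newman *et al* 2001 [3]). Suppose the frequency distributions of references per publication and of citations per article have exponents $\gamma_r$ and $\gamma_c$. Then the projection has exponent $\min(\gamma_r,\gamma_c-1)$ (Nacher and Akutsu 2011 [4]; see also Benson *et al* 2020 [5]). Bloznelis (2019) [6] proved precise asymptotics for the random sums behind this formula.

As Vasques Filho and O'Neale (2018 [7], 2020 [8]) stress, this approach assumes that the degrees on the two sides are uncorrelated and that two nodes hardly ever share more than one neighbour. Neither can be taken for granted in science, where papers on one theme may share many references.

We drop both assumptions and describe the whole range of outcomes, as in the following scheme.

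| Random wiring | Arbitrary wiring (this paper) |
|---|---|
| One degree distribution | Two exact extremes, both attained |
| One exponent for degree and strength | A triangle of exponent pairs, all attained |
| Power laws produce a power law | Every tail shape between two power laws occurs (for $\gamma_c\ne3$) |

The closest work without a random model is in database theory. Deeds *et al* (2023) [9] bound the size of a join by matching the highest degrees with each other, and Abo Khamis *et al* (2024) [10] bound it by norms of degree sequences. Our upper bounds use these ideas. To our knowledge the attainable lower extreme, the triangle, and the classifications of tail shapes and age dependence are new.

## 2. Basic principles of age-resolved BC networks

Let $P$ be a 0–1 matrix with $n$ rows (citing publications) and one column for each cited article. We call an entry 1 a *reference*. A row sum $r$ is a number of references, and a column sum $c\ge1$ is a number of citations. An age window is the submatrix formed by the articles of a given period, so rows may be empty.

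Put $R=PP^T$. The *degree* $s$ of publication $i$ is the number of non-zero off-diagonal entries in row $i$ of $R$. Its *strength* $w$ is the sum of these entries. As an example, take

$$
P=\begin{pmatrix}1&1&0&0\\1&1&0&0\\0&0&1&1\\0&0&1&1\end{pmatrix},\qquad
P'=\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{pmatrix}.
$$

All row and column sums equal 2, and $w=2$ throughout. Yet $s=1$ in $P$ and $s=2$ in $P'$.

A reference to an article with $c$ citations couples its publication to $y=c-1$ others. We call $y$ its *reach*. A publication whose references have reaches $y_1,\dots,y_r$ satisfies

$$\max_j y_j\le s\le w=\sum_j y_j. \tag{1}$$

To speak of exponents we need large networks. A *system* is a sequence of matrices with $n\to\infty$ in which

- the number of rows with sum $r$, divided by $n$, tends to $f(r)$;
- the number of columns with sum $c$, divided by $n$, tends to $g(c)$;
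- the number of references, divided by $n$, tends to $\mu=\sum rf(r)=\sum cg(c)$, with $0<\mu<\infty$.

These conditions make the list of reaches and the degree of a random row tight. We pass to a subsequence along which their joint distribution converges. Probabilities and expectations refer to the limit. For any function $h\ge0$,

$$E\sum_j h(y_j)=\sum_c c\,g(c)\,h(c-1). \tag{2}$$

For the indicator of one value this is double counting, which passes to the limit because $r$ is uniformly integrable. The general case follows by monotone convergence.

A *rewiring* of a system is a system in which every individual row and column keeps its sum. We use the cumulative distributions

$$F(x)=\Pr(r\ge x),\quad D(x)=\Pr(s\ge x),\quad W(x)=\Pr(w\ge x),\quad L(x)=\sum_{c-1\ge x}c\,g(c).$$

Rewiring leaves $F$ and $L$ unchanged.

We also need ranked quantities. For $0<t<1$, let $r^*(t)$ and $s^*(t)$ be $r$ and $s$ arranged in decreasing order. For $0<\ell<\mu$, let $y^*(\ell)$ be the reaches in decreasing order, the value $c-1$ occupying a length $cg(c)$. Their Leimkuhler curves (Leimkuhler 1967 [11]) are

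$$\Phi(t)=\int_0^t r^*,\qquad \Psi(t)=\int_0^t s^*,\qquad \Lambda(\ell)=\int_0^\ell y^*.$$

We put $\Phi^{-1}(\ell)=\min\{t:\Phi(t)\ge\ell\}$. All these functions are defined in the same way for a single finite matrix.

Below, $C$ denotes a positive constant that may change from line to line. The sign $\asymp$ means that the ratio of the two sides stays between positive constants for large arguments.

## 3. Results and Discussion

We derive the bounds here. The Appendix constructs the rewirings that attain them.

### 3.1 Characteristics of a single BC network

*1. The lightest and the heaviest degree distribution*

**Theorem 1.** *For every finite matrix and every system,*

$$D(x)\ge\Phi^{-1}(L(x))\quad(x>0),\qquad \Psi(t)\le\Lambda(\Phi(t))\quad(0<t\le1). \tag{3}$$

*Every system has a rewiring with equality in the first relation for all $x$, and a rewiring with equality in the second for all $t$.*

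*Proof of the bounds.* A fraction $t$ of the rows holds references of total mass at most $\Phi(t)$, where mass means number divided by $n$. By Eq. 1, all references of reach at least $x$ lie in rows with $s\ge x$. Hence $L(x)\le\Phi(D(x))$.

Next take the fraction $t$ of rows with the highest degree. Their references have mass at most $\Phi(t)$, and so have total reach at most $\Lambda(\Phi(t))$. By Eq. 1 this bounds their total degree. ∎

The theorem covers the entire range of degrees and assumes no functional form for $F$ or $L$.

*2. The exponents of degree and strength*

Now suppose that

$$F(x)\asymp x^{-\alpha},\qquad L(x)\asymp x^{-\beta},\qquad \alpha>1,\ \beta>0. \tag{4}$$

In terms of frequency exponents, $\alpha=\gamma_r-1$ and $\beta=\gamma_c-2$.

We do not assume that $D$ and $W$ are power laws. We measure the tail of a variable $X\ge0$ by its *index*

$$\xi(X)=\inf\{z>0: E X^{1/z}<\infty\},$$

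the reciprocal of the moment index (Daley 2001 [12]). A cumulative power law $x^{-\sigma}$ has index $1/\sigma$, while exponential and Gaussian tails have index 0. Write $u=\xi(s)$, $v=\xi(w)$, and

$$u_0=\frac{\alpha-1}{\alpha\beta},\qquad v_0=u_0+\frac1\alpha. \tag{5}$$

**Theorem 2.** *In every system satisfying Eq. 4, the pair $(u,v)$ lies in the closed triangle with corners*

$$V_1=(1/\beta,\,1/\beta),\qquad V_2=(v_0,\,v_0),\qquad V_3=(u_0,\,v_0).$$

*Conversely, suppose that $g(1)>0$. For every point $(u,v)$ of the triangle and every $\varepsilon>0$, there is a rewiring that moves at most a fraction $\varepsilon$ of the references and has $D(x)\asymp x^{-1/u}$ and $W(x)\asymp x^{-1/v}$.*

*Proof of the bounds.* The index is monotone, $\xi(X^p)=p\,\xi(X)$ for $p>0$, and Hölder's inequality gives $\xi(XY)\le\xi(X)+\xi(Y)$.

Put $Z_p=\sum_j y_j^p$. By Eq. 2, its mean is finite for $0<p<\beta$ and infinite for $p>\beta$. Thus $\xi(Z_p)\le1$ in the first case and $\xi(Z_p)\ge1$ in the second.

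For $p<\min(1,\beta)$ we have $s\le w\le Z_p^{1/p}$, so $u\le v\le1/p$. In particular both indices are finite. For $p>\beta$, the inequality $Z_p\le rs^p$ gives $1\le1/\alpha+pu$. Letting $p\downarrow\beta$ we get $u\ge u_0$.

Within each reference list, Hölder's inequality and Eq. 1 give

$$w\le r^{1-1/p}Z_p^{1/p},\qquad Z_p\le s^{p-1}w\qquad(p>1), \tag{6}$$

$$Z_p\le r^{1-p}w^p,\qquad w\le s^{1-p}Z_p\qquad(p<1). \tag{7}$$

If $\beta>1$, take indices in Eq. 6. Let $p\uparrow\beta$ in the first relation and $p\downarrow\beta$ in the second. This yields

$$v\le v_0,\qquad v\ge1+(1-\beta)u.$$

If $\beta<1$, take indices in Eq. 7. Let $p\downarrow\beta$ in the first relation and $p\uparrow\beta$ in the second. This yields

$$v\ge v_0,\qquad v\le1+(1-\beta)u.$$

The lines $u=v$, $v=v_0$ and $v=1+(1-\beta)u$ carry the sides $V_1V_2$, $V_2V_3$ and $V_3V_1$. In both cases each of the three half-planes contains the opposite corner, so their intersection is the triangle.

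If $\beta=1$, the bound $v\le1/p$ gives $v\le1$, and the second relation of Eq. 6 with $p\downarrow1$ gives $v\ge1$. Together with $u_0\le u\le v$, this is the segment to which the triangle then reduces. ∎

The corners have a bibliometric meaning in our constructions. At $V_1$, references to highly cited articles are spread over as many publications as possible. At $V_2$, they are concentrated in the longest reference lists, which overlap as little as possible. At $V_3$, they are concentrated in the same way, but the lists repeat each other.

Random wiring gives the single point $u=v=\max(1/\alpha,1/\beta)$ on the side $V_1V_2$. Two further consequences are worth noting.

- If $\gamma_c=3$, then $v=1$. The strength then has the index of Zipf's law *whatever the wiring*.
- The proof uses only $\xi(r)\le1/\alpha$ and the threshold $\beta$ for the finiteness of $EZ_p$. If $r$ has all moments finite, we may let $\alpha\to\infty$. Every wiring then has $u=v=1/\beta$.

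Van Raan [2] reports $\gamma_c\approx3.1$, and $\gamma_r\approx3.5$ for references matched to the database. He also counts 2,230,575 articles cited once, so the condition $g(1)>0$ is realistic. Taking his exponents as exact, we obtain these sharp ranges:

| Cumulative exponent | Random wiring | All wirings |
|---|---|---|
| Strength, $1/v$ | 1.10 | 1.06 to 1.10 |
| Degree, $1/u$ | 1.10 | 1.06 to 1.83 |

The strength exponent is almost fixed. A degree exponent above 1.10 can arise only from publications that share several references.

*3. The shape of the tail*

The same constructions classify tails that are not power laws. Let $u_1=\max(1/\beta,v_0)$.

**Theorem 3.** *Assume Eq. 4 with $\beta\ne1$. Then for large $x$,*

$$C^{-1}x^{-1/u_0}\le D(x)\le Cx^{-1/u_1}. \tag{8}$$

*Conversely, let $g(1)>0$, and let $T$ be any non-increasing function obeying bounds of this form. Then some rewiring has $C^{-1}T(Cx)\le D(x)\le C\,T(x/C)$ for large $x$.*

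*Proof of the bounds.* Eq. 4 gives $\Phi(t)\le Ct^{1-1/\alpha}$, so the lower bound follows from $L(x)\le\Phi(D(x))$.

If $\beta>1$, we also have $\Lambda(\ell)\le C\ell^{1-1/\beta}$. Since $(1-1/\alpha)(1-1/\beta)=1-v_0$, Theorem 1 gives

$$xD(x)\le\Psi(D(x))\le C\,D(x)^{1-v_0}.$$

If $\beta<1$, Eqs. 1 and 2 give

$$xD(x)\le E\sum_j\min(y_j,x)=\int_0^xL\le Cx^{1-\beta}.$$

These are the required upper bounds, because $u_1=v_0$ in the first case and $u_1=1/\beta$ in the second. ∎

On a log-log plot, the tail is therefore confined between two straight lines and, up to bounded shifts, is otherwise free. It can show a steep cut-off, but the descent must stop at the lower line.

### 3.2 Dependence on the age of the references

*1. The windows and the complete network*

Divide the cited articles into a fixed number $q$ of age windows, each forming a system. We label their quantities by $\nu=1,\dots,q$.

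**Theorem 4.** *For every finite matrix and every system,*

$$\max_\nu D_\nu(x)\le D(x)\le\sum_\nu D_\nu(x/q). \tag{9}$$

*In a system, $u=\max_\nu u_\nu$ and $v=\max_\nu v_\nu$.*

*Suppose that each window satisfies Eq. 4 with its own exponents and has $g_\nu(1)>0$. Fix the citation count of every article and the number of references of every publication in every window. Then the possible values of $(u_\nu,v_\nu)_{\nu=1}^q$ form exactly the product of the $q$ triangles.*

*Proof.* The neighbours of a publication are the union of its neighbours in the windows. Hence $\max s_\nu\le s\le\sum s_\nu$, which gives Eq. 9. Since $w=\sum w_\nu$, the same inequalities hold for $W$.

Multiplying by $x^{p-1}$ and integrating shows that a moment is finite in the complete network exactly when it is finite in every window. This gives the two maxima.

The windows have disjoint columns, so Theorem 2 can be applied to each separately. ∎

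By Eq. 9, the complete network has $D(x)\asymp x^{-\sigma}$ *if and only if* the upper envelope of the window curves does. A scale-free tail thus cannot be assembled from exponential or Gaussian windows.

It can still happen, as reported in [2], that only the complete network follows a power law. For tails, this requires the windows to take turns in forming the envelope.

To see that they can, take two windows with the same $\alpha$ and $\beta\ne1$, and choose $1/u_1\le\sigma<1/u_0$. Put $x_0=2$ and $x_{h+1}=x_h^{1/(\sigma u_0)}$. On $[x_h,x_{h+1})$, let $T_\nu(x)=x^{-\sigma}$ if $h-\nu$ is even, and $T_\nu(x)=x_{h+1}^{-\sigma}$ otherwise. Both functions are admissible in Theorem 3. Neither is a power law, but their maximum is $x^{-\sigma}$.

*2. Gaussian distributions for old references*

**Corollary.** *Suppose $Er^p<\infty$ for some $p>1$. A window has a wiring with $D(x)=O(e^{-\lambda x^2})$ for some $\lambda>0$ if and only if $L(x)=O(e^{-\lambda'x^2})$ for some $\lambda'>0$. The same holds with $x$ in place of $x^2$.*

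*Proof.* Hölder's inequality gives $\Phi(t)\le Ct^{1-1/p}$, so $L\le CD^{1-1/p}$ for every wiring. Conversely, $\Phi^{-1}(\ell)\le\ell$, so the lightest wiring of Theorem 1 has $D\le L$. ∎

If the citations of old classics follow a power law, then no wiring, random or otherwise, gives their BC network a Gaussian tail.

A standard ageing model in fact predicts the opposite trend. In the model of Garavaglia *et al* (2017) [13], an article of age $t$ with $N(t)$ citations is cited at rate $Y\,(N(t)+k_0)\,G'(t)$. We take the fitness $Y$ exponential with mean 1, and assume $k_0>0$, $G(0)=0$, $G'>0$ and $G(\infty)<1$. These authors found an age-dependent power law for accumulated citations. We need the counts in one year, $c=N(t+1)-N(t)$.

Given $Y$, the variable $N(t)$ is negative binomial with mean $k_0(e^{YG(t)}-1)$ and $p$-th moment $O(e^{pYG(t)})$. For $p\ge1$, the bound $c\le N(t+1)$ and Jensen's inequality therefore give

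$$E(c^p\mid Y)\asymp e^{pYG(t+1)}.$$

Thus $Ec^p$ is finite exactly when $pG(t+1)<1$. A one-year window with these counts has threshold $\beta=1/G(t+1)-1$. For every wiring with $\xi(r)\le1/\alpha$, the proof of Theorem 2 gives

$$u\ge\Big(1-\frac1\alpha\Big)\frac{G(t+1)}{1-G(t+1)}.$$

If $r$ has all moments finite, then $u=G(t+1)/(1-G(t+1))$ exactly. In that case the BC tail becomes strictly *heavier* with the age of the references.

*3. Random removal of references*

Van Raan separated the effect of age from that of having fewer references by deleting 10% of them at random. Kossinets (2006) [14] studied related effects of missing data. For the tail, the outcome can be settled for every matrix and every rate of deletion.

Keep each reference independently with probability $p>0$, and let $s'$ be the new degree. Every BC link survives with probability at least $p^2$. So for a given publication, $s'\le s$ and $Es'\ge p^2s$.

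Let $0<t<p^2$ and $\pi=\Pr(s'\ge ts)$. Then $p^2s\le\pi s+(1-\pi)ts$, so $\pi\ge(p^2-t)/(1-t)$. Summing over the publications with $s\ge x/t$, we find for the new distribution $D'$ that

$$\frac{p^2-t}{1-t}\,D(x/t)\le E\,D'(x)\le D(x). \tag{10}$$

For 10% deletion this gives $0.62\,D(2x)\le ED'(x)\le D(x)$, whatever the data. At any fixed rate, the expected distribution keeps its index. Incompleteness of the reference lists cannot by itself destroy a scale-free tail.

## 4. Concluding remarks

The episodic memory of a BC network has two sources. The reference and citation counts of each age window fix a triangle of possible tails, and correlation and overlap select a point in it. Theorem 4 shows that there is no further constraint between the windows. Transposing $P$ gives the counterparts of Theorems 1–3 for co-citation networks, and the same theorems apply to co-authorship networks.

We have analysed no new data. Eqs. 3, 9 and 10 hold for finite data sets and at all degrees, but the statements on exponents and attainability concern the limit of large networks. They do not contradict the curves measured in [2] over a finite range. They determine which of those shapes can persist as tails. Our rewirings are extremal examples, and where real science lies in the triangle remains to be measured. This can be done by recording degree and strength together in each window.

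## Appendix

*A1. Building blocks*

A *type* is a list of positive integers $(r,c,k,d)$ with $d\le k\le r$. We construct a matrix in which every row has $k$ references to articles cited $c$ times, a further $r-k$ references to articles cited once, and

$$s=d(c-1),\qquad w=k(c-1). \tag{A1}$$

We use parallel classes of lines, a standard device of design theory. The rows are the $c^2d$ points $(x,z)$, with $0\le x<c$ and $z$ an integer modulo $cd$. For each slope $a\in\{0,\dots,d-1\}$ and each $e$ modulo $cd$, one column is cited by the $c$ points $(x,e+ax)$.

Every point lies on one line of each slope. Two distinct points on a common line have $x\ne x'$. If they share lines of slopes $a$ and $a'$, then $(a-a')(x-x')\equiv0 \pmod{cd}$. This product has absolute value below $cd$, so $a=a'$. Each row therefore has $d(c-1)$ neighbours.

Finally, take each column of slope 0 in $k-d+1$ copies, and give each row $r-k$ private columns. The degree is unchanged, and Eq. A1 holds.

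*A2. Inserting blocks into a given system*

A *plan* assigns a mass $m\ge0$ to each type without exceeding the supply of rows or columns. That is, for all $r'$ and $c'$,

$$\sum_{r=r'}m\le f(r'),\qquad \sum_{c=c'}mk+\mathbf 1_{c'=1}\sum m(r-k)\le c'g(c'), \tag{A2}$$

where the sums run over types. The *size* of the plan is $\ell=\sum mr\le\mu$.

**Lemma.** *Suppose a plan has equality in Eq. A2 for all $r'>K$ and $c'>K$, where $K\ge0$. Then there is a rewiring that moves at most $3\ell n$ references and has, for $x>K^2$,*

$$D(x)=\sum_{d(c-1)\ge x}m,\qquad W(x)=\sum_{k(c-1)\ge x}m. \tag{A3}$$

*Proof.* List the types of positive mass and fix an integer $H\ge2$. For each of the first $H$ types we insert $\lfloor(1-1/H)mn/(c^2d)\rfloor$ blocks. Only finitely many row and column sums occur in these blocks. Let $\omega>0$ be the minimum of $\mu$ and the corresponding values of $f$ and $g$.

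Call a row or column *large* if its sum exceeds $J$. Choose $J$ above all sums in the blocks, and so high that for large $n$ fewer than $\omega n/(2H)$ references touch a large row or column. This is possible because the number of references per row converges to $\mu$.

The factor $1-1/H$ leaves enough room to choose the rows and columns of the blocks, with the correct sums, among those not adjacent to a large row or column. Delete all references of the chosen rows and columns, at most $2\ell n$ in number, and install the blocks.

The chosen rows and the chosen columns have equal total sums. The remaining rows and the remaining columns have therefore lost equally many references, at most $\ell n$. Reconnect these loose ends arbitrarily. This restores all sums, but may create repeated references between rows and columns that are not large.

We remove repetitions by interchanges (Ryser 1957 [15]). Let $(i,j)$ be repeated. For large $n$, at least $\mu n/(3H)$ references $(i',j')$ outside the blocks have no large end. At most $2J^2$ of them have $i'$ adjacent to $j$ or $j'$ adjacent to $i$. Choose one of the others, and replace it and one copy of $(i,j)$ by $(i,j')$ and $(i',j)$.

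Each interchange preserves all sums and reduces the number of surplus copies. At most $\ell n$ interchanges are needed, and each moves at most one more original reference. In total at most $3\ell n$ references have moved.

Now let $H\to\infty$ sufficiently slowly with $n$. The fraction of rows in blocks of a given type is at most $m$ and tends to $m$. By dominated convergence, the blocks contribute the sums in Eq. A3.

By the assumed equalities, only $o(n)$ rows outside the blocks have $r>K$, and only $o(n)$ references outside the blocks go to columns with $c>K$. All other rows outside the blocks have $s\le w\le K^2$. ∎

*A3. Attainment in Theorem 1*

For $0<t<F(1)$, give the rows of rank $t$ the parameters $r=k=r^*(t)$ and $c=1+y^*(\Phi(t))$. The mass of a type is the length of its set of ranks. Since $d\Phi=r^*dt$, this plan uses all non-empty rows and all columns exactly. The Lemma applies with $K=0$.

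With $d=1$, the degree at rank $t$ is $y^*(\Phi(t))$. Hence $D(x)=\Phi^{-1}(L(x))$.

With $d=r$, the degree is $r^*(t)\,y^*(\Phi(t))$. This is non-increasing in $t$, and integration gives $\Psi(t)=\Lambda(\Phi(t))$. ∎

*A4. Attainment in Theorem 2*

Choose parameters $0\le\delta\le\kappa\le\kappa_0$, where $\kappa_0=\beta/(\alpha-1)$. We will also choose a small $\eta\in(0,1]$ and a large $K\ge1$. For every $c>K$ we request rows of mass $m(c)$, with

$$k(c)=\lceil\eta c^\kappa\rceil,\qquad d(c)=\lceil\eta c^\delta\rceil,\qquad m(c)=\frac{c\,g(c)}{k(c)}. \tag{A4}$$

This uses the columns with $c>K$ exactly. We must check that enough rows have $r\ge k(c)$.

By Eq. 4, for all $y\ge1$,

$$\sum_{c\ge y}m(c)\le C\eta^{-1}y^{-\beta-\kappa}, \tag{A5}$$

with $C$ independent of $\eta$, $\kappa$ and $K$.

Let $z\ge2$ be an integer. If $\kappa=0$, no request has $k\ge z$. Otherwise $k(c)\ge z$ implies $c>((z-1)/\eta)^{1/\kappa}$. Since $\beta/\kappa\ge\alpha-1$, the requests with $k\ge z$ have mass at most

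$$C\eta^{\beta/\kappa}(z-1)^{-1-\beta/\kappa}\le C\eta^{\alpha-1}(z-1)^{-\alpha}.$$

Fix $\eta$ so small that this is at most $F(z)/2$ for all $z\ge2$. For large $K$, the total requested mass is also at most $F(1)/2$. Arranging requests by decreasing $k$ and rows by decreasing $r$, and matching equal ranks, thus gives $r\ge k$ throughout. Any unused rows with $r>K$ receive the type $(r,1,1,1)$.

The total mass of the rows used tends to 0 as $K\to\infty$. So does the size $\ell$ of the plan, because $\Phi(t)\to0$ as $t\to0$. Take $K$ so large that $\ell\le\min(g(1),\varepsilon\mu/4)$. There are then enough articles cited once. The Lemma applies and moves less than a fraction $\varepsilon$ of the references.

By Eq. 4 there is a $Q>1$ with $\sum_{y\le c<Qy}cg(c)\asymp y^{-\beta}$. Hence

$$\sum_{y\le c<Qy}m(c)\asymp\sum_{c\ge y}m(c)\asymp y^{-\beta-\kappa}. \tag{A6}$$

The requested rows have $s\asymp c^{1+\delta}$ and $w\asymp c^{1+\kappa}$. Eqs. A3 and A6 now give $D(x)\asymp x^{-1/u}$ and $W(x)\asymp x^{-1/v}$, with

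$$(u,v)=\Big(\frac{1+\delta}{\beta+\kappa},\ \frac{1+\kappa}{\beta+\kappa}\Big).$$

This map sends $(\kappa,\delta)=(0,0)$, $(\kappa_0,\kappa_0)$ and $(\kappa_0,0)$ to $V_1$, $V_2$ and $V_3$. It is linear-fractional with a common positive denominator, so it maps the convex hull of these three points onto the convex hull of their images. Every point of the triangle is therefore attained. ∎

*A5. Attainment in Theorem 3*

We combine two families of requests from Eq. A4. The *light* family has parameters $(\kappa_0,0)$ and degree index $u_0$. The *heavy* family has $\delta=\kappa$, with $\kappa=\kappa_0$ if $\beta>1$ and $\kappa=0$ if $\beta<1$. Its degree index is $u_1$.

With the $\kappa$ of the heavy family, put $x_h=Q^{(1+\kappa)h}$. If all columns with $Q^h\le c<Q^{h+1}$ went to this family, they would produce rows of degree $\asymp x_h$. By Eq. A6, these rows would have mass $M_h\asymp x_h^{-1/u_1}$.

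For all large $h$, give the heavy family the fraction

$$\theta_h=\lambda\,\frac{T(x_h)-T(x_{h+1})}{M_h}$$

of the columns of each sum in this range. The upper bound on $T$ allows a constant $\lambda>0$ for which all $\theta_h\le1/2$. Give all remaining columns with $c>K$ to the light family.

For each $z\ge1$, each family requests mass at most $F(z)/2$ with $k\ge z$. The matching and the choice of $K$ in A4 therefore work for the two families together.

The heavy masses $\theta_hM_h$ telescope, so their contribution to $D(x)$ lies between $\lambda T(Cx)$ and $\lambda T(x/C)$. The light family contributes $O(x^{-1/u_0})$, which is $O(T(x))$ by the lower bound on $T$. Adding the two contributions proves the claim. ∎

## References

[1] Kessler, M.M. (1963). Bibliographic coupling between scientific papers. *American Documentation* 14, 10-25.

[2] van Raan, A.F.J. (2005). Reference-based publication networks with episodic memories. *Scientometrics* 63, 549-566. arXiv: cond-mat/0311318.

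[3] Newman, M.E.J., S.H. Strogatz and D.J. Watts (2001). Random graphs with arbitrary degree distributions and their applications. *Phys. Rev. E* 64, 026118.

[4] Nacher, J.C. and T. Akutsu (2011). On the degree distribution of projected networks mapped from bipartite networks. *Physica A* 390, 4636-4651.

[5] Benson, A.R., P. Liu and H. Yin (2020). A simple bipartite graph projection model for clustering in networks. arXiv: 2007.00761.

[6] Bloznelis, M. (2019). Local probabilities of randomly stopped sums of power law lattice random variables. *Lithuanian Math. J.* 59. arXiv: 1801.01035.

[7] Vasques Filho, D. and D.R.J. O'Neale (2018). Degree distributions of bipartite networks and their projections. *Phys. Rev. E* 98, 022307.

[8] Vasques Filho, D. and D.R.J. O'Neale (2020). Transitivity and degree assortativity explained: the bipartite structure of social networks. *Phys. Rev. E* 101, 052305.

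[9] Deeds, K., D. Suciu, M. Balazinska and W. Cai (2023). Degree sequence bound for join cardinality estimation. *Proc. ICDT*. arXiv: 2201.04166.

[10] Abo Khamis, M., V. Nakos, D. Olteanu and D. Suciu (2024). Join size bounds using $\ell_p$-norms on degree sequences. *Proc. PODS*. arXiv: 2306.14075.

[11] Leimkuhler, F.F. (1967). The Bradford distribution. *J. of Documentation* 23, 197-207.

[12] Daley, D.J. (2001). The moment index of minima. *J. Appl. Probab.* 38A, 33-36.

[13] Garavaglia, A., R. van der Hofstad and G. Woeginger (2017). The dynamics of power laws: fitness and aging in preferential attachment trees. *J. Stat. Phys.* 168, 1137-1179.

[14] Kossinets, G. (2006). Effects of missing data in social networks. *Social Networks* 28, 247-268.

[15] Ryser, H.J. (1957). Combinatorial properties of matrices of zeros and ones. *Canadian J. Math.* 9, 371-377.
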